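\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\Td}{\mathbb{T}_d}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ch}{\mathcal{C}_{\circ}^{h}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title{The random walk on Gaussian Free Field clusters of regular trees:\\ speed and fluctuations without renewal}
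\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the cluster of the root in a supercritical level set of the Gaussian Free Field on the $d$-regular tree, conditioned to be infinite. Conchon-Kerjan proved that the height of the simple random walk on this cluster satisfies a law of large numbers with positive speed, and a Donsker theorem with positive variance.

We give a short, self-contained proof that uses no renewal times. We write the centred drift of the walk as the divergence of an explicit square-integrable flow, and conclude with the martingale method of Kipnis and Varadhan. The proof also gives a formula for the speed and a lower bound on the variance.
\end{abstract}

\section{Introduction}

\subsection{Context and motivation}

On a supercritical Galton-Watson tree, the simple random walk (SRW) escapes at a positive speed, which Lyons, Pemantle and Peres~\cite{LPP} computed from a stationary measure for the tree seen from the walker. The fluctuations around this speed were obtained by Piau~\cite{Piau} in a different way, by cutting the trajectory at renewal times. Renewal has remained the usual route to central limit theorems for transient walks on random trees, see for example~\cite{PZ,GN}.

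The level sets of the Gaussian Free Field (GFF) on a regular tree~\cite{Sznitman,AC,CL} are branching processes with a continuum of types, so that their renewal intervals are no longer independent. Conchon-Kerjan~\cite{CK} overcame this difficulty. Starting from spectral information and from the growth estimates of~\cite{CKgiant}, he proved a uniform form of transience, a large deviation bound on the number of escape routes along a path, stretched exponential tails for the renewal times, and finally drift and minorization conditions for the Markov chain of renewal intervals.

We prove the same theorem without any of these steps. Supercriticality enters only through the fact that the cluster is infinite with positive probability, and the estimates specific to the model are two short lemmas in which the walk does not appear.

\subsection{Setting}

Let $\Td$ be the $d$-regular tree, $d\geq 3$. Its root is $\circ$, the neighbours of the root are $x_1,\ldots,x_d$, and $|x|:=\dist(\circ,x)$ is the height of a vertex $x$.

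\subsubsection{The GFF and its level sets}

Under $\dP$, let $\varphi$ be the GFF on $\Td$, that is, the centred Gaussian field with covariance $\frac{d-1}{d-2}(d-1)^{-\dist(x,y)}$ (the Green function of the SRW). Its law is invariant under all automorphisms of $\Td$. We write $\dP_a$ for its law given $\varphi(\circ)=a$.

A vertex $x$ is \textbf{open} if $\varphi(x)\geq h$, and \textbf{closed} otherwise. Let $\Ch$ be the open cluster of $\circ$, let $\deg(x)$ be the degree of $x$ in $\Ch$, and let $\eta(h):=\dP(|\Ch|=\infty)$. The critical level is $h_\star:=\inf\{h:\eta(h)=0\}$. We fix $h<h_\star$, so that $\eta(h)>0$.

\subsubsection{Probability spaces}

Given $\varphi$, let $(X_k)_{k\geq0}$ be the SRW on $\Ch$ with $X_0=\circ$. The joint law of the field and the walk is denoted $\sP^{h,\infty}$ when $\varphi$ has law $\dP(\,\cdot\mid|\Ch|=\infty)$, and $\sP^{h,\infty}_a$ when $\varphi$ has law $\dP_a(\,\cdot\mid|\Ch|=\infty)$, for $a\geq h$. It is denoted $\sQ$, with expectation $\sE$, when $\varphi$ has the degree-biased law
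\[
Z^{-1}\deg(\circ)\one_{\{|\Ch|=\infty\}}\,d\dP,\qquad Z:=\dE[\deg(\circ);\,|\Ch|=\infty].
\]
The \textbf{environment} $\omega^x$ seen from $x$ is the tree $\Td$, marked by $\varphi$ and rooted at $x$, up to isomorphism of rooted marked trees. Then $\omega_k:=\omega^{X_k}$, $k\geq 0$, is a Markov chain. For a function $g$ of the environment, we set $\nabla g:=g(\omega_1)-g(\omega_0)$.

\subsection{Result}

The following is Theorem~1.1 of~\cite{CK}, with the additional information~\eqref{eqn:constants}.

\begin{theorem}[Strong LLN and annealed CLT]\label{thm:main}
Let $h<h_\star$. There are constants $s_h$ and $\sigma_h>0$ with
\begin{equation}\label{eqn:constants}
s_h=1-\frac{2}{\dE[\deg(\circ)\mid|\Ch|=\infty]}>0,\qquad \sigma_h^2\geq\frac{2s_h^2}{d},
\end{equation}
such that the following holds under $\sP^{h,\infty}$, and under $\sP_a^{h,\infty}$ for every $a\geq h$. As $n\to\infty$,
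\begin{equation}\label{eqn:LLN}
\left(\frac{|X_{\lfloor nt\rfloor}|}{n}\right)_{0\leq t\leq1}\overset{a.s.}{\longrightarrow}(s_ht)_{0\leq t\leq1}
\end{equation}
and
\begin{equation}\label{eqn:CLT}
\left(\frac{|X_{\lfloor nt\rfloor}|-s_hnt}{\sigma_h\sqrt n}\right)_{0\leq t\leq1}\overset{(d)}{\longrightarrow}(B_t)_{0\leq t\leq1}
\end{equation}
in the Skorokhod topology, where $B$ is a standard Brownian motion.
\end{theorem}

\subsection{Proof strategy}\label{subsec:strategy}

At a vertex $x\neq\circ$, the height of the walk has drift $1-2/\deg(x)$. Our task is to control the sum of these drifts along the trajectory.

\medskip\noindent
\textbf{I. A flow.} For neighbours $x,y$, the \textbf{half-tree} $T(x,y)$ is the component of $y$ in $\Td\setminus\{x\}$, rooted at $y$ and marked by $\varphi$. Its \textbf{children} are the $d-1$ half-trees $T(y,z)$, $z\neq x$. Let $|T|$ be the size of the open cluster of the root in a half-tree $T$, with $|T|=0$ if the root is closed. Call $T$ \textbf{alive} if $|T|=\infty$. Around $\circ$, we write
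\[
T_i:=T(\circ,x_i),\quad T_i^*:=T(x_i,\circ),\quad A:=\{i:\ \circ\text{ is open and }T_i\text{ is alive}\},\quad D:=|A|.
\]
Thus the children of $T_i^*$ are the $T_j$ with $j\neq i$, and $\Ch$ is infinite if and only if $D\geq1$.

\begin{proposition}\label{prop:flow}
Let $\psi$ be a bounded function of half-trees such that $F:=\sum_{i\in A}\psi(T_i^*)$ satisfies $\dE[F]=0$. There exists $C<\infty$ such that for every bounded function $g$ of the environment,
\[
|\dE[F\,g(\omega^\circ)]|\leq C\,\Vert\nabla g\Vert_{L^2(\sQ)}.
\]
\end{proposition}

We view $F$ as a signed mass placed at each vertex of the cluster, and send it to infinity. In a finite bush, the mass moves towards the exit. Outside the bushes, it moves without backtracking and splits equally between the alive directions. The resulting flow is square-integrable because bushes have a finite second moment (Lemma~\ref{lem:bush}) and because equal splitting is a strict contraction on centred functions (Lemma~\ref{lem:gap}). A summation by parts gives the proposition.

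\medskip\noindent
\textbf{II. Ergodicity.} The case $\nabla g=0$ of Proposition~\ref{prop:flow} leads to the next statement, and then to the law of large numbers.

\begin{proposition}\label{prop:ergodic}
Under $\sQ$, the chain $(\omega_k)_{k\geq0}$ is stationary, reversible and ergodic.
\end{proposition}

Appendix~A.2 of~\cite{CK} rules out a stationary measure under which the field, given its value at the root, is a conditioned GFF. There is no conflict: because of the degree bias, $\sQ$ is not of that form.

\medskip\noindent
\textbf{III. A martingale.} For the centred drift, Proposition~\ref{prop:flow} is exactly the condition of Kipnis and Varadhan~\cite{KV}. It follows that $|X_n|-s_hn$ is a martingale with stationary ergodic increments, up to an error $o(\sqrt n)$. This martingale decreases by $2s_h$ whenever the walk crosses an edge and comes straight back, so its variance is positive.

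\subsection{Related works and open questions}

\textbf{Origin of the arguments.} The degree-biased measure and the formula for $s_h$ are not new. They go back to~\cite{LPP} for Galton-Watson trees, and Aldous and Lyons~\cite[Section~4 and Proposition~4.9]{AL} treat all ergodic unimodular trees; see~\cite{GH} for more general walks. Our computation of the mean degree is a mass transport in the manner of H\"aggstr\"om~\cite{Haggstrom}, and the ergodicity in Proposition~\ref{prop:ergodic} is a form of the indistinguishability of clusters of~\cite{LS}.

The equally splitting flow appears in~\cite{LPP}. Lemma~\ref{lem:bush} is weaker than the exponential tail proved in~\cite{CKgiant}; our proof is a local modification in the spirit of~\cite{BK,HH}. The compactness step in Lemma~\ref{lem:gap} is a classical argument about maximal correlation~\cite{Renyi}. Step~III follows~\cite{KV,DFGW}, with the forward-backward martingales of~\cite{LZ}. Measuring the height from a point at infinity is customary for random walks on hyperbolic groups, see for example~\cite{Gouezel}. What we add is Proposition~\ref{prop:flow}, which makes these tools applicable to the fluctuations of $|X_n|$.

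\medskip\noindent
\textbf{What is left open.} We do not recover the tail bounds on renewal times of~\cite{CK}, which are of independent interest. It is asked in~\cite{CK} whether $h\mapsto s_h$ is monotonic. By~\eqref{eqn:constants}, this is a question about the mean degree of an infinite cluster, which we do not settle.

\subsection{Plan of the paper}

Section~\ref{sec:branching} contains the two estimates on the cluster. Propositions~\ref{prop:flow} and~\ref{prop:ergodic} are proved in Sections~\ref{sec:flow} and~\ref{sec:ergodic}, and Theorem~\ref{thm:main} in Section~\ref{sec:speed}. The Appendix proves the form of the Kipnis-Varadhan theorem that we need, so that we rely only on the recursive construction of the GFF and on textbook results.

\subsection{Further definitions and conventions}

The parent of $x\neq\circ$ is denoted $\overline x$. For a half-tree $T$, let $N(T)$ be the number of its alive children. Functions of half-trees are always measurable and invariant under isomorphisms of rooted marked trees. We write $\dE[Y;\cE]$ for $\dE[Y\one_{\cE}]$, and $\mu(f)$ for $\int f\,d\mu$.

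\section{The cluster as a branching process}\label{sec:branching}

\subsection{Recursion and symmetry}

The GFF can be sampled generation by generation~\cite{AC}. The value $\varphi(\circ)$ has law $\nu:=\cN(0,\frac{d-1}{d-2})$, and $\varphi(x)=\frac{\varphi(\overline x)}{d-1}+\zeta_x$ for $x\neq\circ$, where the $\zeta_x$ are i.i.d.\ $\cN(0,\frac d{d-1})$ variables independent of $\varphi(\circ)$.

Let $\kappa(a,\cdot)$ be the density of $\cN(\frac a{d-1},\frac d{d-1})$ with respect to $\nu$, and let $\mu_0$ be the law of a half-tree under $\dP$. By the recursion,
\begin{equation}\label{eqn:markov}
\text{under $\dP_a$, the half-trees $T_1,\ldots,T_d$ are i.i.d.\ with law }\kappa(a,a')\,\mu_0(dT),
\end{equation}
where $a'$ is the value at the root of $T$. The kernel $\kappa$ is positive, and a Gaussian integral gives
\begin{equation}\label{eqn:HS}
\iint\kappa^2\,d\nu\,d\nu=\big(1-(d-1)^{-2}\big)^{-1}<\infty.
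\end{equation}
Let $r(a):=\dP_a(T_1\text{ is alive})$. The recursion shows that $r$ is non-decreasing. It is positive by~\eqref{eqn:markov}, since $\dP(T_1\text{ is alive})\geq\eta(h)/d$. Hence
\begin{equation}\label{eqn:eps}
r(a)\geq\varepsilon:=r(h)>0\qquad\text{for all }a\geq h.
\end{equation}

By automorphism invariance,
\begin{equation}\label{eqn:flip}
(T_i,T_i^*)\text{ and }(T_i^*,T_i)\text{ have the same law under $\dP$, which does not depend on $i$.}
\end{equation}
The pair $(T_i,T_i^*)$ determines $\omega^\circ$ and $\omega^{x_i}$, and swapping the two half-trees swaps the two environments. Finally, let $\cE_i:=\{x_i\in\Ch,\ |\Ch|=\infty\}$. This is the event that $T_i$ and $T_i^*$ both have an open root and that at least one of them is alive. In particular, it contains $\{i\in A\}$. As the degree bias cancels the probability of the first step, we have for bounded $G$
\begin{equation}\label{eqn:edge}
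\sE[G(\omega_0,\omega_1)]=\frac1Z\sum_{i=1}^d\dE[G(\omega^\circ,\omega^{x_i});\,\cE_i].
\end{equation}

\subsection{Finite bushes}

\begin{lemma}\label{lem:bush}
We have $\dE[\,|T_1|^2;\,|T_1|<\infty]\leq2\varepsilon^{-6}$.
\end{lemma}

\begin{proof}
We work inside $T_1$. Call a vertex $y$ a \textbf{fork} if it is open and $T(\overline y,y)$ has at least two alive children. Given any value $\varphi(\overline y)\geq h$, this has probability at least $\varepsilon^3$, by~\eqref{eqn:eps}.

Let $S$ be a finite connected set containing $x_1$, and let $\partial S$ be its outer vertex boundary in $T_1$, so that $|\partial S|=(d-2)|S|+1\geq|S|+1$. For a pair $\{y,z\}\subseteq\partial S$ of distinct vertices, consider the event
\[
\cE(S,\{y,z\}):=\{S\text{ is open, }\ \partial S\setminus\{y,z\}\text{ is closed, }\ y\text{ and }z\text{ are forks}\}.
\]
Given the field on $S$, the half-trees rooted on $\partial S$ are independent. Hence this event has probability at least $\varepsilon^6p_S$, where $p_S$ is the probability that $S$ is the open cluster of $x_1$ in $T_1$.

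These events are pairwise disjoint. Indeed, on $\cE(S,\{y,z\})$, the union of the infinite open rays from $x_1$ branches first at the last common ancestor of $y$ and $z$, and its two branches next split at $y$ and at $z$. So the field determines $\{y,z\}$. It then determines $S$, which is the open cluster of $x_1$ with $y$, $z$ and their descendants removed. Therefore $\varepsilon^6\sum_S\binom{|S|+1}{2}p_S\leq1$, and the lemma follows.
\end{proof}

\subsection{An averaging operator}

Let $\cB:=\{T_1\text{ and }T_1^*\text{ are alive}\}=\{1\in A,\,D\geq2\}$, and let $p:=\dP(\cB)$, which is positive by~\eqref{eqn:eps}. By~\eqref{eqn:flip}, $T_1$ and $T_1^*$ have the same law $\mu$ given $\cB$. We write $\Vert\cdot\Vert$ for the norm of $L^2(\mu)$. For an alive half-tree $T$, define
\[
K\Psi(T):=\frac1{N(T)}\sum_{T'\text{ alive child of }T}\Psi(T').
\]
If $D\geq2$ and $i\in A$, the alive children of $T_i^*$ are the $T_j$ with $j\in A\setminus\{i\}$. Thus
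\begin{equation}\label{eqn:conservation}
\sum_{i\in A}K\Psi(T_i^*)=\sum_{j\in A}\Psi(T_j)\qquad\text{on }\{D\geq2\}.
\end{equation}
Taking expectations gives $\mu(K\Psi)=\mu(\Psi)$, so $K$ is a Markov operator that preserves $\mu$.

\begin{lemma}\label{lem:gap}
There exists $\theta<1$ such that $\Vert K\Psi\Vert\leq\theta\Vert\Psi\Vert$ for all $\Psi\in L^2(\mu)$ with $\mu(\Psi)=0$.
\end{lemma}

\begin{proof}
Let $v(a)$ be the variance of $\Psi(T_1)$ under $\dP_a(\,\cdot\mid T_1\text{ is alive})$. Since $K$ preserves $\mu$, the difference $\Vert\Psi\Vert^2-\Vert K\Psi\Vert^2$ is the $\mu$-mean of $K(\Psi^2)-(K\Psi)^2$, the empirical variance of $\Psi$ over the alive children. The empirical variance of $y_1,\ldots,y_N$ is $N^{-2}\sum_{j<l}(y_j-y_l)^2$. Evaluating it at $T_3^*$, keeping a single term, and using~\eqref{eqn:markov} and~\eqref{eqn:eps}, we get
\begin{align*}
\Vert\Psi\Vert^2-\Vert K\Psi\Vert^2&\geq\frac1{pd^2}\,\dE\big[(\Psi(T_1)-\Psi(T_2))^2;\,\{1,2,3\}\subseteq A\big]\\
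&=\frac2{pd^2}\int_h^\infty r(a)^3v(a)\,\nu(da)\ \geq\ \frac{2\varepsilon^3}{d^2}\,\dE[v(\varphi(\circ))\mid\cB].
\end{align*}
Given $\cB$ and $T_1^*$, the law of $T_1$ is its law under $\dP_{\varphi(\circ)}(\,\cdot\mid T_1\text{ is alive})$. Hence
\[
\dE[v(\varphi(\circ))\mid\cB]=\Vert\Psi\Vert^2-\Vert U\Psi\Vert^2,\qquad\text{where }U\Psi(T_1^*):=\dE[\Psi(T_1)\mid T_1^*,\cB].
\]
It remains to show that $U$ has norm less than $1$ on centred functions.

By~\eqref{eqn:markov}, $\mu(dT)=p^{-1}r(a)\one_{\{T\text{ alive}\}}\mu_0(dT)$, where $a$ is the value at the root of $T$. So $U$ has kernel $p\,\kappa(a,a')/(r(a)r(a'))$ with respect to $\mu$, where $a,a'$ are the two root values. By~\eqref{eqn:HS} and~\eqref{eqn:eps}, this kernel is in $L^2(\mu\otimes\mu)$. Thus $U$ is compact, and its norm on centred functions is attained at some centred $\Psi$ with $\Vert\Psi\Vert=1$. This $\Psi$ is not constant and the kernel is positive, so Jensen's inequality is strict: $\Vert U\Psi\Vert<1$.
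\end{proof}

\section{Construction of the flow}\label{sec:flow}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
We construct a function $\Psi$ of half-trees such that the variables
\[
J_i:=\Psi(T_i^*)\one_{\{T_i\text{ alive}\}}\qquad\text{and}\qquad J_i':=\Psi(T_i)\one_{\{T_i^*\text{ alive}\}}
\]
belong to $L^2(\dP)$ and satisfy
\begin{equation}\label{eqn:div}
\sum_{i=1}^d(J_i-J_i')=F\qquad\dP\text{-a.s.}
\end{equation}
One should read $J_i$ as the mass sent from $\circ$ to $x_i$, and $J_i'$ as the mass sent from $x_i$ to $\circ$.

\medskip\noindent
\textbf{Step 1: definition of $\Psi$.} If $|T|=0$, let $\Psi(T):=0$. If $0<|T|<\infty$, define by induction on $|T|$
\begin{equation}\label{eqn:finite}
\Psi(T):=\psi(T)+\sum_{T'\text{ child of }T}\Psi(T'),
\end{equation}
so that $|\Psi(T)|\leq\Vert\psi\Vert_\infty|T|$. If $T$ is alive, let
\[
\widetilde\psi(T):=\psi(T)+\frac1{N(T)+1}\sum_{\substack{T'\text{ child of }T\\|T'|<\infty}}\Psi(T').
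\]
By Lemma~\ref{lem:bush}, $\widetilde\psi\in L^2(\mu)$. Let $c:=\mu(\widetilde\psi)$, and define $\Psi:=\sum_{n\geq0}K^n(\widetilde\psi-c)$ on alive half-trees. The series converges in $L^2(\mu)$ by Lemma~\ref{lem:gap}, and
\begin{equation}\label{eqn:alive}
\Psi=\widetilde\psi-c+K\Psi\qquad\mu\text{-a.s.}
\end{equation}
The variable $J_i$ vanishes unless $i\in A$, it has the same law as $J_i'$ by~\eqref{eqn:flip}, and
\[
\dE[J_i^2]\leq\Vert\psi\Vert_\infty^2\,\dE[\,|T_1|^2;\,|T_1|<\infty]+p\,\Vert\Psi\Vert^2<\infty.
\]

\noindent
\textbf{Step 2: proof of~\eqref{eqn:div}.} If $D=0$, all terms vanish. If $A=\{i\}$, then $0<|T_i^*|<\infty$ while $T_j^*$ is alive for $j\neq i$. By~\eqref{eqn:finite}, the left-hand side of~\eqref{eqn:div} is then
\[
\Psi(T_i^*)-\sum_{j\neq i}\Psi(T_j)=\psi(T_i^*)=F.
\]
If $D\geq2$, every $T_j^*$ is alive, and $N(T_i^*)+1=D$ for $i\in A$. We evaluate~\eqref{eqn:alive} at $T_i^*$, sum over $i\in A$ and use~\eqref{eqn:conservation}:
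\[
\sum_{i=1}^dJ_i=\Big(F+\sum_{j\notin A}\Psi(T_j)\Big)-cD+\sum_{j\in A}\Psi(T_j)=F-cD+\sum_{j=1}^dJ_j'.
\]
In all three cases, $\sum_i(J_i-J_i')=F-cD\one_{\{D\geq2\}}$. The left-hand side and $F$ both have mean zero, so $c=0$.

\medskip\noindent
\textbf{Conclusion.} By~\eqref{eqn:flip}, $\dE[J_i'\,g(\omega^\circ)]=\dE[J_i\,g(\omega^{x_i})]$. Since $J_i$ vanishes outside $\cE_i$, \eqref{eqn:div} gives
\[
\dE[F\,g(\omega^\circ)]=\sum_{i=1}^d\dE\big[J_i\,(g(\omega^\circ)-g(\omega^{x_i}));\,\cE_i\big].
\]
The Cauchy-Schwarz inequality and~\eqref{eqn:edge} yield the proposition, with $C^2=dZ\,\dE[J_1^2]$.
\end{proof}

\section{Ergodicity}\label{sec:ergodic}

\begin{proof}[Proof of Proposition~\ref{prop:ergodic}]
The event $\cE_i$ is symmetric in $(T_i,T_i^*)$. By~\eqref{eqn:flip} and~\eqref{eqn:edge}, $(\omega_0,\omega_1)$ and $(\omega_1,\omega_0)$ have the same law under $\sQ$, so the chain is stationary and reversible.

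For ergodicity, we must show that if $g$ is bounded and $\nabla g=0$ $\sQ$-a.s., then $g(\omega^\circ)$ is a.s.\ constant on $\{|\Ch|=\infty\}$. By stationarity, and since the walk can reach every vertex of $\Ch$, we have a.s.\ on this event
\begin{equation}\label{eqn:constant}
g(\omega^x)=g(\omega^\circ)\qquad\text{for all }x\in\Ch.
\end{equation}
Subtracting a constant from $g$, we assume that $\dE[g(\omega^\circ);\,1\in A]=0$.

By~\eqref{eqn:markov}, the conditional expectation of $g(\omega^\circ)\one_{\{1\in A\}}$ given the field outside $T_1$ is a bounded function $\psi(T_1^*)$. Choose $c\in\dR$ such that $\dE[\psi(T_1^*)-c;\,1\in A]=0$. Proposition~\ref{prop:flow} applied to $\psi-c$, together with the symmetry in $i$, gives
\[
0=\dE\big[(\psi(T_1^*)-c)\,g(\omega^\circ);\,1\in A\big]=\dE[\psi(T_1^*)^2].
\]
By automorphism invariance, it follows that for every $x\neq\circ$, the variable
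\[
Y_x:=g(\omega^{\overline x})\one_{\{\overline x\text{ open},\ T(\overline x,x)\text{ alive}\}}
\]
has conditional mean zero given the field outside $T(\overline x,x)$.

Let $n\geq1$, and let $H$ be a bounded function of the field at heights less than $n$. The set $\cZ_n:=\{x\in\Ch:\ |x|=n,\ T(\overline x,x)\text{ is alive}\}$ is non-empty exactly when $\Ch$ is infinite. Averaging over $x\in\cZ_n$ and using~\eqref{eqn:constant}, we obtain
\[
\dE[H\,g(\omega^\circ);\,|\Ch|=\infty]=\sum_{|x|=n}\dE\left[Y_x\,\frac{H\,\one_{\{\overline x\in\Ch\}}}{1+|\cZ_n\setminus\{x\}|}\right]=0,
\]
because each fraction depends only on the field outside $T(\overline x,x)$. As $n$ and $H$ are arbitrary, $g(\omega^\circ)=0$ a.s.\ on $\{|\Ch|=\infty\}$.
\end{proof}

\section{Speed and fluctuations}\label{sec:speed}

We first reduce Theorem~\ref{thm:main} to a statement about $\sQ$. As $\kappa>0$, the laws of $(\varphi(x))_{x\neq\circ}$ under the measures $\dP_a$ are all equivalent, and $\Ch$ is the same function of these variables for every $a\geq h$. So the laws of $\Ch$ under $\dP_a$, $a\geq h$, are equivalent to each other, and hence to the law of $\Ch$ under their mixture $\dP(\,\cdot\mid\circ\text{ is open})$. Consequently, under each measure of Theorem~\ref{thm:main}, the walk has the same law as under $\rho\,d\sQ$, for some probability density $\rho$ that is a function of $\Ch$. It is thus enough to prove~\eqref{eqn:LLN} under $\sQ$, and~\eqref{eqn:CLT} under every such $\rho\,d\sQ$.

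\subsection{The mean drift}

Let $b(\omega^\circ):=1-2/\deg(\circ)$ and $s_h:=\sE[b(\omega_0)]=1-2\eta(h)/Z$, which is the value given in~\eqref{eqn:constants}. The event $\cE_i$ is the disjoint union of $\{i\in A\}$ and $\{0<|T_i|<\infty,\ T_i^*\text{ alive}\}$. By~\eqref{eqn:flip}, the latter has the same probability as $\{0<|T_i^*|<\infty,\ T_i\text{ alive}\}=\{A=\{i\}\}$. Summing over $i$ gives $Z=\dE[D]+\dP(D=1)$. Since $\eta(h)=\dP(D\geq1)$, we get
\[
Zs_h=\dE[D-2;\,D\geq3]\geq\varepsilon^3\,\dP(\circ\text{ is open})>0.
\]

\subsection{Law of large numbers}\label{subsec:LLN}

\begin{proof}[Proof of~\eqref{eqn:LLN}]
Under $\sQ$, let $(X_{-k})_{k\geq0}$ be a second SRW from $\circ$, independent of the first given $\varphi$. By Proposition~\ref{prop:ergodic}, $(\omega_k)_{k\in\dZ}$ is stationary and ergodic. For $k\geq0$, let $\cF_k$ be generated by $\varphi$ and $(X_j)_{-\infty<j\leq k}$.

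We have $\sE[\,|X_{k+1}|-|X_k|\mid\cF_k]\geq b(\omega_k)$, with equality unless $X_k=\circ$. A martingale with bounded increments is a.s.\ $o(n)$, so the ergodic theorem gives $\liminf|X_n|/n\geq s_h>0$. The second walk has the same law, hence $|X_{-n}|\to\infty$ a.s.

It follows that for each vertex $x$, the sequence $(X_{-n})_{n\geq 0}$ eventually stays in one component of $\Td\setminus\{x\}$. We can therefore define the $\cF_0$-measurable function
\[
\beta(x):=\lim_{n\to\infty}\big(\dist(x,X_{-n})-|X_{-n}|\big).
\]
Every $x\in\Ch$ has exactly one neighbour in $\Ch$ at which $\beta$ equals $\beta(x)-1$, and $\beta$ equals $\beta(x)+1$ at the others. Thus $\Delta_k:=\beta(X_{k+1})-\beta(X_k)$ satisfies
\begin{equation}\label{eqn:drift}
\sE[\Delta_k\mid\cF_k]=b(\omega_k).
\end{equation}
For the same reason, along the geodesic from $\circ$ to $X_n$, the function $\beta$ decreases for some number $\ell\geq0$ of steps and then only increases, so that $|X_n|=\beta(X_n)+2\ell$. The walk has visited this whole geodesic, whence
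\begin{equation}\label{eqn:compare}
0\leq|X_n|-\beta(X_n)\leq-2\inf_{k\geq0}\beta(X_k)\qquad\text{for all }n\geq0.
\end{equation}

The values of $\varphi$ are a.s.\ distinct. So the root values of the environments tell which positions of the walk coincide, and on a tree this determines the distances between these positions. Hence
\[
\Delta_k=\lim_{n\to\infty}\big(\dist(X_{k+1},X_{k-n})-\dist(X_k,X_{k-n})\big)
\]
is a function of $(\omega_{k+1},\omega_k,\ldots)$ that does not depend on $k$. By the ergodic theorem and~\eqref{eqn:drift}, $\beta(X_n)/n\to s_h>0$ a.s. In particular, the right-hand side of~\eqref{eqn:compare} is a.s.\ finite, and $|X_n|/n\to s_h$. This implies $n^{-1}\max_{m\leq n}\big||X_m|-s_hm\big|\to0$, and~\eqref{eqn:LLN} follows.
\end{proof}

\subsection{Donsker theorem}

We use two general facts. The first is the martingale invariance principle~\cite[Theorem~18.2]{Billingsley}, in the following special case. Let $M_n=\sum_{k<n}\xi_k$ be an $(\cF_n)$-martingale such that $(\xi_k^2)_{k\geq0}$ is uniformly integrable and, for a constant $\sigma>0$,
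\begin{equation}\label{eqn:bracket}
\frac1n\sum_{k<n}\sE[\xi_k^2\mid\cF_k]\overset{a.s.}{\longrightarrow}\sigma^2.
\end{equation}
Then $(M_{\lfloor nt\rfloor}/(\sigma\sqrt n))_{0\leq t\leq1}$ converges in law to $B$. The second is a form of the Kipnis-Varadhan theorem, proved in the Appendix.

\begin{lemma}[\cite{KV,DFGW}]\label{lem:KV}
Let $(\omega_k)_{k\geq0}$ be a stationary reversible Markov chain. Let $f$ be a bounded function such that $|\sE[f(\omega_0)g(\omega_0)]|\leq C\Vert\nabla g\Vert_2$ for some $C<\infty$ and all bounded $g$. Then there is an antisymmetric function $\chi$ of two variables such that $\chi_k:=\chi(\omega_k,\omega_{k+1})$ is square-integrable, $\sE[\chi_0\mid\omega_0]=-f(\omega_0)$, and
\[
\frac1{\sqrt n}\max_{m\leq n}\Big|\sum_{k<m}\chi_k\Big|\longrightarrow0\qquad\text{in }L^2.
\]
\end{lemma}

\begin{proof}[Proof of~\eqref{eqn:CLT}]
\textbf{The martingale.} Let $O(T)$ be the number of children of $T$ with an open root, and take
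\[
\psi(T):=\frac{(1-s_h)(O(T)+1)-2}{N(T)+1}.
\]
For $i\in A$, we have $O(T_i^*)+1=\deg(\circ)$ and $N(T_i^*)+1=D$. Hence, with $f:=b-s_h$,
\[
F=\sum_{i\in A}\psi(T_i^*)=\deg(\circ)f(\omega^\circ)\one_{\{|\Ch|=\infty\}}.
\]
Thus $\dE[F\,g(\omega^\circ)]=Z\,\sE[f(\omega_0)g(\omega_0)]$ for bounded $g$, and in particular $\dE[F]=0$. By Proposition~\ref{prop:flow}, Lemma~\ref{lem:KV} applies to $f$. Set
\[
\xi_k:=\Delta_k-s_h+\chi_k,\qquad M_n:=\sum_{k<n}\xi_k,\qquad\sigma_h^2:=\sE[\xi_0^2].
\]
By~\eqref{eqn:drift}, $(M_n)$ is a square-integrable $(\cF_n)$-martingale. By~\eqref{eqn:compare} and Lemma~\ref{lem:KV},
\begin{equation}\label{eqn:error}
\frac1{\sqrt n}\max_{m\leq n}\big||X_m|-s_hm-M_m\big|\longrightarrow0\qquad\text{in $\sQ$-probability.}
\end{equation}
The increment $\xi_k$ is a fixed function of $(\omega_{k+1},\omega_k,\ldots)$. By the Markov property, $\sE[\xi_k^2\mid\cF_k]$ is then a fixed function of $(\omega_k,\omega_{k-1},\ldots)$. So the $\xi_k$ are identically distributed, and the ergodic theorem gives~\eqref{eqn:bracket} with $\sigma=\sigma_h$.

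\medskip\noindent
\textbf{Positivity of $\sigma_h$.} The event $\{X_2=X_0\}$ has probability at least $1/d$. On it, $\Delta_0+\Delta_1=0$, and $\chi_0+\chi_1=0$ by antisymmetry, so that $M_2=-2s_h$. Hence $2\sigma_h^2=\sE[M_2^2]\geq4s_h^2/d$, which completes the proof of~\eqref{eqn:constants}.

\medskip\noindent
\textbf{Conclusion.} Let $\rho$ be an $\cF_0$-measurable probability density. Passing from $\sQ$ to $\rho\,d\sQ$ does not change conditional expectations given $\cF_k$, and it preserves~\eqref{eqn:bracket} and~\eqref{eqn:error}. If $\rho$ is bounded, it also preserves the uniform integrability of $(\xi_k^2)$, so~\eqref{eqn:CLT} holds under $\rho\,d\sQ$ by the martingale invariance principle. For a general $\rho$, the measures with densities $\min(\rho,L)/\sE[\min(\rho,L)]$ converge to $\rho\,d\sQ$ in total variation as $L\to\infty$, so~\eqref{eqn:CLT} holds as well. This proves Theorem~\ref{thm:main}.
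\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:KV}]
By assumption, $\nabla g\mapsto2\,\sE[f(\omega_0)g(\omega_0)]$ is a well-defined bounded linear form on the subspace $\{\nabla g:g\text{ bounded}\}$ of $L^2$. By the Riesz theorem, it is represented by an element $\chi_0=\chi(\omega_0,\omega_1)$ of the closure of this subspace. Gradients are antisymmetric and the law of $(\omega_0,\omega_1)$ is symmetric, so $\chi$ can be taken antisymmetric. Then for all bounded $g$,
\[
2\,\sE[f(\omega_0)g(\omega_0)]=\sE[\chi_0\nabla g]=-2\,\sE[\chi_0\,g(\omega_0)],
\]
which means that $\sE[\chi_0\mid\omega_0]=-f(\omega_0)$.

Now let $\gamma$ be any antisymmetric function such that $\gamma_k:=\gamma(\omega_k,\omega_{k+1})$ is square-integrable, and let $u(\omega_0):=\sE[\gamma_0\mid\omega_0]$. We have
\[
2\sum_{k<m}\gamma_k=\sum_{k<m}\big(\gamma_k-u(\omega_k)\big)+\sum_{k<m}\big(\gamma_k+u(\omega_{k+1})\big)+\big(u(\omega_0)-u(\omega_m)\big).
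\]
The terms of the first sum on the right are martingale differences. By reversibility and antisymmetry, those of the second sum are martingale differences when read backwards from $k=n-1$. All these terms, as well as the $u(\omega_k)$, have $L^2$ norm at most $\Vert\gamma_0\Vert_2$. Take the maximum over $m\leq n$ of the absolute value of each of the three parts. By Doob's inequality, the first two maxima have $L^2$ norms at most $2\sqrt n\Vert\gamma_0\Vert_2$ and $4\sqrt n\Vert\gamma_0\Vert_2$. Bounding a maximum of squares by their sum, the third has norm at most $2\sqrt n\Vert\gamma_0\Vert_2$. Hence
\[
\Big\Vert\max_{m\leq n}\Big|\sum_{k<m}\gamma_k\Big|\Big\Vert_2\leq4\sqrt n\,\Vert\gamma_0\Vert_2.
\]
We apply this to $\gamma_0=\chi_0-\nabla g$ with $g$ bounded. The gradients telescope, so
\[
\frac1{\sqrt n}\Big\Vert\max_{m\leq n}\Big|\sum_{k<m}\chi_k\Big|\Big\Vert_2\leq4\Vert\chi_0-\nabla g\Vert_2+\frac{2\Vert g\Vert_\infty}{\sqrt n}.
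\]
Letting $n\to\infty$ and then $\nabla g\to\chi_0$ concludes the proof.
\end{proof}

\end{document}
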